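# A short proof of the splitting theorem for $\mathbb Z_2^n$-supermanifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Covolo, Grabowski and Poncin proved that every smooth $\mathbb Z_2^n$-supermanifold is split. We give a proof based on one explicit formula, which interpolates between two local splittings to all orders at once. It uses no cohomology, vector fields, connections or Taylor expansions, and no order-by-order construction. Its only analytic input is the existence of bump functions on an ordinary manifold.

## 1. Introduction

### The theorem

We use the definitions of [5, 6]. Let $\xi^1,\dots,\xi^q$ be formal variables with degrees in $\mathbb Z_2^n\setminus\{0\}$, subject to
$$\xi^a\xi^b=(-1)^{\langle\deg\xi^a,\deg\xi^b\rangle}\xi^b\xi^a .$$
A *superdomain* is an open set $U\subset\mathbb R^p$ with the sheaf $C^\infty_U[[\xi]]$ of formal series $f=\sum_\mu f_\mu(x)\xi^\mu$. The sum runs over ordered monomials, with $\mu_a\le1$ if $\xi^a$ anticommutes with itself. The other variables are not nilpotent.

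A *smooth $\mathbb Z_2^n$-supermanifold* is a second countable Hausdorff space $M$ with a sheaf $\mathcal A$ of $\mathbb Z_2^n$-graded unital $\mathbb R$-algebras, locally isomorphic to a superdomain. A $(\mathbb Z_2^n\setminus\{0\})$-graded vector bundle $E\to M$ defines the *split* supermanifold with structure sheaf
$$\mathcal A(\Pi E)=\prod_{k\ge0}\Gamma\big(\odot^k(\Pi E)^*\big).$$
Here $\odot$ is the graded symmetric product, and $\Pi$ indicates that the fibre coordinates of the summand $E_s$ have degree $s$.

**Theorem** ([5, Theorem 3.2]). *For every smooth $\mathbb Z_2^n$-supermanifold $(M,\mathcal A)$ there is a $(\mathbb Z_2^n\setminus\{0\})$-graded vector bundle $E\to M$ such that $\mathcal A\cong\mathcal A(\Pi E)$ as sheaves of $\mathbb Z_2^n$-graded unital $\mathbb R$-algebras.*

### Previous proofs

The case $n=1$ is due to Gawędzki [7] and Batchelor [1]. There are two main methods of proof. Write $\mathcal J$ for the ideal generated by the formal variables.

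*Obstruction theory.* The proof in [5] extends Manin's [9]. It constructs algebra maps $C^\infty_M\to\mathcal A/\mathcal J^{k}$ by induction on $k$. Each step requires a local extension lemma, which rests on the coordinate description of morphisms and on polynomial approximation. The local extensions are then corrected using Čech cohomology. After passing to the limit, one splits $\mathcal J\to\mathcal J/\mathcal J^2$ by a second limiting argument.

*Euler vector fields.* The simplest earlier argument known to me goes back to Koszul [8]. Using a partition of unity in $\mathcal A$, one averages the local fields $\sum_a\xi^a\partial/\partial\xi^a$ to get a derivation $D$ that acts by $k$ on $\mathcal J^k/\mathcal J^{k+1}$. One then proves that $D$ is diagonalizable and identifies its eigensheaves with these quotients. Bettadapura [2] derives Batchelor's theorem from this Euler field criterion; see [4, 11] for recent versions of the criterion. These sources treat $n=1$, but the method adapts to all $n$ by diagonalizing on each $\mathcal A/\mathcal J^k$ and passing to the limit. Related constructions obtain a splitting from a connection or a formal exponential map [3, 8].

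### What is new

The new contribution is the proof. Both methods above pass to linear objects, cocycles or derivations, because a convex combination of algebra maps is usually not an algebra map. We interpolate between the algebra maps directly.

Two local splittings differ by an automorphism $g=\mathrm{id}+g_1+g_2+\cdots$ of the split model, where $g_k$ raises the number of formal variables by $k$. For **any smooth function** $\rho$, the map
$$\mathrm{id}+\rho\,g_1+\rho^2g_2+\cdots$$
is again an automorphism. Taking $\rho$ to be a bump function patches the two splittings together.

The underlying algebraic identity is known: it is the rescaling $(D_k)\mapsto(a^kD_k)$ of a Hasse–Schmidt derivation, a special case of the substitutions studied in [10]. For constant $\rho$ it gives the familiar degeneration of a supermanifold to its split model. To my knowledge, it has not previously been used with a bump function to prove the splitting theorem.

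Section 2 identifies the bundle $E$. This standard step is common to all the proofs, and we include it so that no result of [5] or [6] is assumed. Section 3 is the proof itself.

## 2. The split model

In a chart, the germ of $f=\sum f_\mu\xi^\mu$ at a point $m$ is invertible exactly when $f_0(m)\ne0$, by the geometric series. So $f_0(m)$ is the unique real number $c$ for which the germ of $f-c$ is not invertible. The function $f_0$ is therefore independent of the chart. It follows that the charts make $M$ a smooth manifold, and that $f\mapsto f_0$ is an epimorphism of sheaves $\mathcal A\to C^\infty_M$.

Let $\mathcal J$ be its kernel. In a chart, $\mathcal J$ is generated by the finitely many $\xi^a$, and $\mathcal J^k$ consists of the series with $f_\mu=0$ for $|\mu|<k$. Put
$$\mathcal G_k=\mathcal J^k/\mathcal J^{k+1},\qquad \mathcal G=\prod_{k\ge0}\mathcal G_k,\qquad \mathcal G_{\ge k}=\prod_{j\ge k}\mathcal G_j .$$
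We call $k$ the *weight*, to distinguish it from the $\mathbb Z_2^n$-degree. The product of $\mathcal A$ makes $\mathcal G$ a sheaf of $\mathbb Z_2^n$-graded algebras, in which $\mathcal G_0=C^\infty_M$ is central and of degree zero.

In a chart, $\mathcal G_k$ is a free $C^\infty_M$-module on the classes $[\xi^\mu]$ with $|\mu|=k$. In particular, $\mathcal G_1$ is locally free on finitely many homogeneous generators of nonzero degree. Hence $\mathcal G_1=\Gamma((\Pi E)^*)$ for a $(\mathbb Z_2^n\setminus\{0\})$-graded vector bundle $E$. Multiplication $\odot^k\mathcal G_1\to\mathcal G_k$ takes a local basis to a local basis, so
$$\mathcal G\cong\mathcal A(\Pi E).$$

**Definition.** A *splitting* over an open set $W\subset M$ is an isomorphism $\alpha:\mathcal A|_W\to\mathcal G|_W$ of sheaves of $\mathbb Z_2^n$-graded unital $\mathbb R$-algebras which, for every $k$, maps $\mathcal J^k$ onto $\mathcal G_{\ge k}$ and induces the identity of $\mathcal G_k$.

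These conditions are local, so splittings that agree on overlaps glue to a splitting. Every chart gives a splitting over its domain, namely $\sum f_\mu\xi^\mu\mapsto\sum f_\mu[\xi^\mu]$. We must find a splitting over $M$.

## 3. Proof of the theorem

### Interpolating between two splittings

Let $\alpha,\beta$ be splittings over $W$. The automorphism $g=\beta\alpha^{-1}$ of $\mathcal G|_W$ preserves each $\mathcal G_{\ge r}$, and on a local section $a$ of $\mathcal G_r$ it has the form
$$g(a)=a+g_1(a)+g_2(a)+\cdots,\qquad g_k(a)\in\mathcal G_{r+k}.$$
Put $g_0=\mathrm{id}$ and extend each $g_k$ componentwise to $\mathcal G$. Since $g$ preserves the filtration, $g=\sum_k g_k$ on all of $\mathcal G$, the sum being finite in each weight. For $\rho\in C^\infty(W)$, define
$$h(a)=\sum_{k\ge0}\rho^k\,g_k(a),\qquad \alpha*_\rho\beta=h\circ\alpha. \tag{1}$$
This construction commutes with restriction to open subsets, and
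$$\alpha*_0\beta=\alpha,\qquad \alpha*_1\beta=\beta. \tag{2}$$

**Lemma.** *The map $\alpha*_\rho\beta$ is a splitting over $W$.*

*Proof.* The map $h$ is $\mathbb R$-linear and preserves the degree, the unit and the filtration. For $a\in\mathcal G_r$ and $b\in\mathcal G_s$, the component of weight $r+s+k$ in $g(ab)=g(a)g(b)$ is
$$g_k(ab)=\sum_{i+j=k}g_i(a)\,g_j(b).$$
Multiply by $\rho^k$ and sum over $k$. Since $\rho$ is central,
$$h(ab)=\sum_{i,j\ge0}\rho^ig_i(a)\cdot\rho^jg_j(b)=h(a)h(b).$$
The same holds for arbitrary $a,b\in\mathcal G$, because each weight of either side involves only finitely many of their components.

Finally, $N=\mathrm{id}-h$ maps $\mathcal G_{\ge r}$ into $\mathcal G_{\ge r+1}$. So $h$ induces the identity on each $\mathcal G_r$ and has the filtration-preserving inverse $\mathrm{id}+N+N^2+\cdots$, a sum that is again finite in each weight. ∎

### Gluing

Since $M$ is a second countable Hausdorff manifold, it has a locally finite cover by chart domains $U_1,U_2,\dots$ and smooth functions $\rho_i:M\to\mathbb R$ such that:

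- $\operatorname{supp}\rho_i\subset U_i$;
- $\rho_i=1$ on an open set $V_i$, and the $V_i$ cover $M$.

Let $\beta_i$ be the splitting given by the chart on $U_i$. For a splitting $\alpha$ over any open set $W$, define a new splitting over $W$ by
$$T_i\alpha=\begin{cases}\alpha*_{\rho_i}\beta_i&\text{on }W\cap U_i,\\ \alpha&\text{on }W\setminus\operatorname{supp}\rho_i .\end{cases}$$
The two definitions agree on their overlap by (2). Each $T_i$ commutes with restriction, and near any point all but finitely many $T_i$ are the identity. Hence
$$T\alpha=\cdots T_3T_2T_1\alpha$$
is a well-defined splitting over $W$, and $T$ commutes with restriction.

The splitting $T\alpha$ does not depend on $\alpha$. Indeed, over $W\cap V_i$ the operator $T_i$ sends every splitting to $\beta_i$, by (2). Thus
$$T\alpha=\cdots T_{i+2}T_{i+1}\beta_i\quad\text{on }W\cap V_i,$$
and these sets cover $W$.

In particular, $T\beta_j=T\beta_l$ on $U_j\cap U_l$ for all $j,l$. The splittings $T\beta_j$ therefore glue to a splitting $\mathcal A\to\mathcal G\cong\mathcal A(\Pi E)$ over $M$. This proves the theorem. ∎

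## 4. Complements

**The projection onto the base.** If $\alpha$ is a global splitting, then $\alpha^{-1}|_{\mathcal G_0}$ is an algebra section of $\mathcal A\to C^\infty_M$. The existence of such a section is [5, Theorem 3.4], the main intermediate step of that paper. Here it is a consequence.

**A relative version.** *A splitting defined near a closed set $Z\subset M$ agrees, on a neighbourhood of $Z$, with a global splitting.*

To see this, let $\beta$ be a splitting over an open set $U\supset Z$, and let $\alpha$ be a global splitting. Choose a smooth $\rho$ with support in $U$ and equal to $1$ near $Z$. Take $\alpha*_\rho\beta$ on $U$ and $\alpha$ outside $\operatorname{supp}\rho$.

**An example.** The introduction of [5] considers the coordinate change $x\mapsto x+y^2$, $y\mapsto y$, where $y$ has degree $(1,1)$ and is not nilpotent. For the corresponding automorphism $g$, formula (1) gives
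$$h(F(x))=\sum_{k\ge0}\rho(x)^{2k}\,\frac{F^{(k)}(x)}{k!}\,y^{2k},\qquad h(y)=y.$$
This is the coordinate change $x\mapsto x+\rho(x)^2y^2$, $y\mapsto y$.

**Comparison.** The table lists what each proof needs beyond the common material of Section 2.

| | Obstruction theory [5] | Euler field [2, 8] | This proof |
|---|---|---|---|
| Auxiliary objects | A projection, Čech cocycles, a module splitting | A partition of unity in $\mathcal A$, a global derivation, its eigensheaves | Bump functions on $M$ and the operators $T_i$ |
| Calculus on the supermanifold | Morphism theorem, polynomial approximation, derivations | Vector fields | None |
| Equations to solve | A coboundary equation at every order | $Df=kf$ with prescribed leading term, for every $k$ | None; the one inverse is a geometric series |
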